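# Algebraic Bethe ansatz without nesting for the non-exceptional vertex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the transfer matrices of the $A^{(2)}_{2r}$, $A^{(2)}_{2r-1}$, $B^{(1)}_r$, $C^{(1)}_r$, $D^{(1)}_{r+1}$ and $D^{(2)}_{r+1}$ vertex models with no recursion on the rank. One closed formula, derived from the braid-monoid relations, gives the eigenvectors of all six families. A row of $L$ sites requires at most $3L/2$ Bethe equations, whatever the rank. The vectors are non-zero even for the homogeneous periodic model, and they form a basis for generic twist and inhomogeneities.

PACS numbers: 05.50.+q, 02.30.Ik, 75.10.Jm

---

A solution of the Yang–Baxter equation gives a commuting family of transfer matrices, and so turns the statistical mechanics of a lattice model into an eigenvalue problem [1]. The eigenvalues are enough for the thermodynamics. Form factors and correlation functions also require the eigenvectors, in as explicit a form as possible.

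For the trigonometric $R$-matrices of the non-exceptional affine algebras [2], the eigenvalues were proposed in ref. [3]. Building on ref. [4], Martins [5] found one recurrence for the eigenvectors of all six families, and asked whether the Bethe ansatz is directly connected with their braid-monoid algebra. Other constructions of Bethe vectors have followed [6]. All of them use one set of roots for each node of the Dynkin diagram, so a state of weight zero on $L$ sites needs about $rL$ roots. In type $A$ this nesting has been removed by separation of variables [7] and by the duality with the classical Ruijsenaars–Schneider system [8]; see ref. [9] for that duality beyond type $A$. We know of no explicit formula without nesting for the eigenvectors of the six families.

Here we solve all six in a single step. The eigenvector is obtained by contracting a type $A$ eigenvector in pairs, each pair carrying one rapidity. The unwanted terms cancel because of the braid-monoid relations, which gives a connection of the kind asked for in ref. [5]. We also prove non-vanishing and generic completeness. The type $A$ ingredient is due to Cherednik [10], and loop functions like our $A(b)$ are known from the affine Birman–Wenzl–Murakami algebra [11]. The new ingredient is the contraction.

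We begin with the models. A *colour* is the vector representation $V$ of the quantum algebra $B_r$, $C_r$ or $D_r$. Its basis vectors, or *letters*, are $e_{\pm1},\dots,e_{\pm r}$, together with $e_0$ for $B_r$. Their weights are $\varepsilon_a=-\varepsilon_{-a}$, with $\varepsilon_1,\dots,\varepsilon_r$ orthonormal. A colour carries a braid operator $g$, an invariant vector $\cup$ and an invariant form $\cap$. On a row, $\cup_i$ inserts two sites at positions $i,i+1$ and $\cap_i$ contracts them. Besides the braid relations one has

$$\begin{gathered}g-g^{-1}=\kappa(1-{\cup}{\cap}),\quad g{\cup}=\nu{\cup},\quad {\cap}g=\nu{\cap},\quad \kappa\,{\cap}{\cup}=\kappa+\nu^{-1}-\nu,\\ {\cap_1}{\cup_2}={\cap_2}{\cup_1}=1,\qquad g_2^{\pm1}{\cup_1}=g_1^{\mp1}{\cup_2},\qquad {\cap_1}g_2^{\pm1}={\cap_2}g_1^{\mp1}.\end{gathered}\tag{1}$$

Here $\kappa=q-q^{-1}$ and $\nu=\beta q^{-2r}$, with $\beta=1,-q^{-1},q$ for $B,C,D$. We assume that $q$ is not a root of unity. If $P$ is the permutation, then $Pg$ is triangular: it multiplies $e_a\otimes e_b$ by $q^{(\varepsilon_a,\varepsilon_b)}$, up to terms that move weight between the factors in one fixed direction. Rank zero is allowed. The colour $B_0$ is one-dimensional with $g=1$, while $C_0$ and $D_0$ are *empty*, with $V=0$ and $V^{\otimes0}=\mathbb C$.

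Take two colours, and put $\mathcal V=V^{(1)}\oplus V^{(2)}$ and $\xi=\nu_1\nu_2$. The two-colour solution of the Yang–Baxter equation [12] is

$$\check R(u)=\begin{cases}g+\dfrac{\kappa}{u-1}+\dfrac{\kappa}{\xi-u}\Big(\xi\,{\cup^{(k)}}+\sqrt{\xi u}\,{\cup^{(3-k)}}\Big){\cap^{(k)}}&\text{on }V^{(k)}\otimes V^{(k)},\\[2mm] P+\dfrac{\kappa\sqrt u}{u-1}&\text{on unequal colours.}\end{cases}\tag{2}$$

For the pairs in table 1 it gives Jimbo's six families, with deformation parameter $q^{-1}$, up to normalization and a change of basis [12]. We diagonalize

$$t(x)=\mathrm{tr}_0\big[\gamma\,R_{0L}(x/x_L)\cdots R_{01}(x/x_1)\big],\qquad R=P\check R .\tag{3}$$

The twist $\gamma$ is diagonal, with $\gamma_{-a}=\gamma_a^{-1}$ in each colour. The models of ref. [5] have $\gamma=1$ and $x_i=1$.

Let $\pi$ be the twisted rotation, $\pi(v_1\otimes\cdots\otimes v_L)=\gamma v_L\otimes v_1\otimes\cdots\otimes v_{L-1}$. On a row of one colour the operators

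$$y_i=g_{i-1}\cdots g_1\,\pi\,g_{L-1}^{-1}\cdots g_i^{-1}\tag{4}$$

commute. By (1), $y_iy_{i+1}{\cup_i}={\cup_i}$, and the other $y_l$ slide through $\cup_i$ and $\cap_i$. Each $y_i$ is triangular on the words $e_{a_1}\otimes\cdots\otimes e_{a_L}$, with diagonal entry $\gamma_{a_i}q^{s}$, where $s=(\varepsilon_{a_i},\sum_{l<i}\varepsilon_{a_l}-\sum_{l>i}\varepsilon_{a_l})$.

A *sector* is fixed by the total weight $\mu$ and by the parity of the number of sites of each colour. For colour $k$, consider the shortest words with the prescribed weight and parity, and call their length $m_k$. Every $\cap_i$ annihilates them, so the $g_i$ act on their span as Hecke generators. The span contains a vector $v$, unique up to scale, with $g_iv=qv$. This is our reference state.

Symmetric polynomials in the $y_i$ act on $v$ by their values at the *reference roots* $\zeta$. By triangularity, a letter $e_a$ occurring $p$ times contributes the roots $\gamma_aq^{1-p},\gamma_aq^{3-p},\dots,\gamma_aq^{p-1}$. The remaining $2n=L-m_1-m_2$ sites are filled by $n$ pairs with rapidities $z_1,\dots,z_n$. We set

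$$Q(\lambda)=\prod_\zeta(\lambda-\zeta)\prod_{j=1}^n(\lambda-z_j)(\lambda-z_j^{-1}),\qquad c(u)=\frac{qu-q^{-1}}{u-1},\qquad F(b)=\prod_z c(z/b).\tag{5}$$

In $F$ the argument is $b=z_j^{\pm1}$, and $z$ runs over the roots of $Q$ outside the $j$th pair. With $\tilde\gamma_a=\gamma_aq^{-(\varepsilon_a,\mu)}$, each colour defines a function

$$A(b)=\frac{\beta b^2-\kappa\gamma_0b-\beta^{-1}}{b^2-1}\prod_{a\neq0}\frac{b-q\tilde\gamma_a}{qb-\tilde\gamma_a},\tag{6}$$

where the term in $\gamma_0$ is absent for $C$ and $D$.

The unknowns are the $z_j$ and a polynomial $\varphi$ of degree less than $L$. They define two operators on the polynomials $p$ of degree less than $L$,

$$\mathsf Zp=\lambda\,p(\lambda)\bmod Q,\qquad \mathsf Xp=q^{1-L}\varphi(\lambda)\,p(q^2\lambda)\bmod Q .\tag{7}$$

The Bethe equations are

$$\frac{\varphi(z_j)}{\varphi(z_j^{-1})}=\frac{A_1(z_j)A_2(z_j)}{c(z_j^2)^2}\,\frac{F(z_j)}{F(z_j^{-1})},\qquad j=1,\dots,n,\tag{8}$$

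$$\det(x-\mathsf X)=\prod_{i=1}^L(x-x_i).\tag{9}$$

We call a solution *admissible* if $\varphi$ is prime to $Q$, no $z_j$ equals $\gamma_aq^s$ with $s$ an integer and $|s|\le L$, and none of $z_j^2$, $z_jz_l^{\pm1}$ ($j\ne l$) equals $1$ or $q^{\pm2}$. Our results are the following.

**(i)** For every twist and every admissible solution, the vector $\Psi$ of equation (18) satisfies $t(x)\Psi=\Lambda(x)\Psi$, with

$$\Lambda(x)=\mathrm{tr}_{\mathcal V}\,\tilde\gamma+\kappa x\,\mathrm{tr}\Big[\mathsf Z(x-\mathsf X)^{-1}-\mathsf Z^{-1}(x-\xi\mathsf X)^{-1}\Big].\tag{10}$$

**(ii)** If no ratio $x_i/x_j$ equals $q^2$ or $\xi$, then $\Psi\ne0$. This includes the homogeneous model.

**(iii)** For generic $\gamma_a$ ($a\neq0$) and generic $x_i$, the spectrum in each sector is simple and the vectors $\Psi$ form a basis. In the *special case* of $D^{(2)}_{r+1}$ with $\gamma_0^{(1)}=\gamma_0^{(2)}$, the sectors whose reference states contain no $e_0$ also require the solutions with $z_n=\gamma_0$. For these, $\Psi$ is the limit of (18).

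To write $\Psi$ we need an auxiliary space $E$ of dimension $L!$. It consists of the polynomials in $Y_1,\dots,Y_L$, with every symmetric polynomial identified with its value at the roots of $Q$. Let $s_i$ exchange $Y_i$ and $Y_{i+1}$, and define

$$T_i=c(Y_i/Y_{i+1})\,s_i+\frac{\kappa}{1-Y_i/Y_{i+1}},\qquad (\sigma f)(Y)=\varphi(Y_L)\,f(Y_L,Y_1,\dots,Y_{L-1}),\tag{11}$$

$$\pi=Y_1T_1\cdots T_{L-1}=T_1^{-1}\cdots T_{L-1}^{-1}Y_L,\qquad X_1=\pi\sigma Y_1^{-1},\qquad X_{i+1}=T_iX_iT_i .\tag{12}$$

This is a representation of the double affine Hecke algebra with trivial shift [10]. In particular, $T_i,\pi,Y_i$ obey the same braid group relations as $g_i,\pi,y_i$, the $X_i$ commute, and

$$T_i-T_i^{-1}=\kappa,\qquad T_iX_l=X_lT_i\ \ (l\ne i,i+1),\qquad \pi X_i=X_{i+1}\pi\ \ (X_{L+1}=X_1).\tag{13}$$

We first define the contraction $\Omega:E\to V^{\otimes L}$ for one colour. Give the roots $z_j^{\pm1}$ the label $j$ and the reference roots the label $n+1$. For an arrangement $w$ of the labels, let $E_w$ be the summand of $E$ on which the eigenvalues of $Y_i$ have label $w_i$. The increasing arrangement gives a summand $E_0$, which is a tensor product with one factor for each label.

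Let $\bar T_w$ be the product of the $T_i^{-1}$ along the shortest permutation from the increasing arrangement to $w$, and define $\bar g_w$ likewise. By admissibility, the term $c(Y_i/Y_{i+1})s_i$ in (11) is invertible between different labels. Hence $E=\bigoplus_w\bar T_wE_0$. We put $\omega(z_j)=1$ and

$$\frac{\omega(b^{-1})}{\omega(b)}=-\frac{A(b)}{b^2c(b^2)},\qquad b=z_j^{\pm1},\tag{14}$$

which is consistent because $A(b)A(b^{-1})=c(b^2)c(b^{-2})$. The contraction is

$$\Omega\,\bar T_w(f_1\otimes\cdots\otimes f_n\otimes f_0)=\bar g_w\prod_{j=1}^n\Bigg[\sum_{b=z_j^{\pm1}}\frac{\omega(b)f_j(b^{-1},b)}{y_{2j}-b}\Bigg]\;{\cup}^{\otimes n}\otimes f_0(y)v .\tag{15}$$

For the five families with an empty first colour we take $\Phi=\Omega$. In general, let $\Omega^{(k)}_S$ be the map (15) for colour $k$, built from its own reference state and from the pairs in a subset $S$. For an arrangement $w$ of the two colours, the component of $\Phi:E\to\mathcal V^{\otimes L}$ is

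$$\Phi^{w}=\sum_S C_S\,\big(\Omega^{(1)}_S\otimes\Omega^{(2)}_{S^c}\big)\,\bar T_w^{-1}.\tag{16}$$

The sum is over the $S$ for which $m_1+2|S|$ is the number of sites of colour 1. The first factor acts on that many leading variables, and the output is shuffled into the arrangement $w$. With $\alpha=\nu_1/\sqrt\xi$, the coefficients are

$$C_S=\prod_{j\in S}\Bigg[\frac{\alpha\,\varphi(z_j)\,c(z_j^2)}{A_1(z_j)F(z_j)}\prod_z c(zz_j)\,c(z/z_j)\Bigg],\tag{17}$$

where $z$ runs over the reference roots of colour 1 and over the $z_l^{\pm1}$ with $l\in S$, $l<j$. Finally, let $G$ multiply colour 2 at site $i$ by $\sqrt{x_i}$. The eigenvector is

$$\boxed{\ \Psi=G\,\Phi\,\prod_{i<j}(X_i-x_j)\cdot1\ }\tag{18}$$

We turn to the derivation, starting with one pair of one colour placed in front of the reference state. Let $r_b=(y_2-b)^{-1}{\cup}$, and for the moment define $A$ by

$$A(b)=\nu+\frac{\kappa}{b^2-1}+\kappa\,{\cap}\,y_2r_b .\tag{19}$$

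The operator $y_2$ can shift the weight of the reference sites in one direction only. Therefore (19) is a scalar, equal to its two-site value with $\gamma$ replaced by $\tilde\gamma$.

The rotation of the pair is $\rho=y_1g_1$, and $\rho^2=y_1y_2$ fixes $r_b$. On the auxiliary side, put $\rho=Y_1T_1$ and let $\delta_b$ be the delta function at $(Y_1,Y_2)=(b^{-1},b)$. Apply the identity $g(y_2-b)=(y_1-b)g+\kappa(1-{\cup}{\cap})y_2$ to $r_b$, and apply (11) to $\delta_b$. This gives

$$\rho\,r_b=\frac{\kappa}{b-b^{-1}}\,r_b-\frac{A(b)}{b}\,r_{1/b},\qquad \rho\,\delta_b=\frac{\kappa}{b-b^{-1}}\,\delta_b+b\,c(b^2)\,\delta_{1/b}.\tag{20}$$

Let us check that (19) equals (6). This is immediate for an empty colour. Otherwise $\rho^2r_b=r_b$ gives $A(b)A(b^{-1})=c(b^2)c(b^{-2})$. For generic twist, $A$ has at most simple poles, at $\pm1$ and $\tilde\gamma_a/q$. Each pole $\tilde\gamma_a/q$ that occurs forces a zero at $q/\tilde\gamma_a$, and the two remaining zeros lie among $\pm q^{\pm1}$. From (19),

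$$A(b)=\nu\big(1-\kappa b^{-1}\mathrm{tr}_V\tilde\gamma+O(b^{-2})\big),\qquad A(0)=\nu^{-1}.$$

The first relation shows that all the poles $\tilde\gamma_a/q$ occur and fixes the sum of the remaining zeros. The second fixes their product, and (6) follows.

By (14) and (20), the map $\Omega\delta_b=\omega(b)r_b$ commutes with $\rho$. Since $y_2=g\rho$ and $Y_2=T\rho$, we obtain

$$g\Omega-\Omega T={\cup}D,\qquad D\rho\,\delta_b=\omega(b).\tag{21}$$

For any number of pairs we claim that there are maps $D_i:E\to V^{\otimes(L-2)}$ such that

$$\pi\Omega=\Omega\pi,\qquad g_i\Omega-\Omega T_i={\cup_i}D_i,\qquad \kappa\,{\cap_i}\Omega=-D_i(1+\nu^{-1}T_i^{-1}).\tag{22}$$

Suppose that the last label of $w$ occupies the sites $p+1,\dots,p+s$ in the increasing arrangement. The rotation of this block is

$$\rho=Y_{p+1}T_{p+1}\cdots T_{p+s-1}=T_p\cdots T_1\,\pi\,T_{L-1}^{-1}\cdots T_{p+s}^{-1}.$$

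Hence, if $\hat w$ is the rotated arrangement,

$$\pi\,\bar T_w=\bar T_{\hat w}\,\rho ,\tag{23}$$

and the same holds with $g$ in place of $T$. On $E_0$ the map $\Omega$ commutes with the rotation of each block, by (20) and the sliding property. This proves the first relation in (22).

The second relation holds on $\bar T_wf$, $f\in E_0$, with

$$D_i\bar T_wf=\begin{cases}0,& w_i>w_{i+1}\ \text{ or }\ w_i=w_{i+1}=n+1,\\ -\kappa\,{\cap_i}\Omega\bar T_wf,& w_i<w_{i+1},\\ (Df_j)\,\Omega_{\hat\jmath}\,\bar T_{w'}f',& w_i=w_{i+1}=j\le n.\end{cases}\tag{24}$$

Here $\Omega_{\hat\jmath}$, $w'$ and $f'$ have the $j$th pair removed. For unequal labels this follows from (15) and (1). For equal labels one moves $T_i$ through $\bar T_w$, and for a pair one then uses (21) and slides $\cup$ back out.

The third relation in (22) follows from the second on comparing $g-g^{-1}$ with $T-T^{-1}$, since $\cup_i$ is injective. For an empty colour only $L=2$ matters, and we define $D$ by the second equation of (21). Then (20) gives $D\delta_b=-\omega(b)/(\nu b)$, while $DT^{-1}\delta_b=\omega(b)/b$, so the relation holds again.

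Neighbouring defects are related by

$$D_{i+1}=D_i\,T_{i+1}T_i^{-1}.\tag{25}$$

To see this, write $i=1$ and $\Delta=D_2T_1-D_1T_2$. Applying ${\cap_1}g_2={\cap_2}g_1^{-1}$ to $\Omega$ and using (22) gives $\Delta T_1T_2T_1=-\nu^{-1}\Delta$. It is therefore enough to check $\Delta=0$ on $f$, $T_1f$ and $T_2f$, for $f\in\bar T_wE_0$ with $w_1\ge w_2\ge w_3$. All terms vanish by the first line of (24), except in $\Delta T_2f$ when $w_1=w_2>w_3$ and in $\Delta T_1f$ when $w_1>w_2=w_3$. There the two surviving terms remove the same pair and cancel.

The defect across the boundary of the row can now be computed on any polynomial:

$$D_1\pi f=\sum_{j}\sum_{b=z_j^{\pm1}}\frac{\omega(b)}{F(b)}\;\Omega_{\hat\jmath}\,f(b^{-1},Y_1,\dots,Y_{L-2},b).\tag{26}$$

Indeed, rotation invariance gives $D_{L-1}=D_1\pi^2$. Iterating (25) then gives $D_1\pi=D_1\pi\,(Y_1Y_L)^{-1}$, so $D_1\pi$ vanishes on $E_w$ unless $w_1=w_L$. It also vanishes when $w_L=n+1$, by (23) and (24), because such $E_w$ lie in the span of the $\bar T_{w''}E_0$ with $w''_L=n+1$.

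If $w_1=w_L=j\le n$, then $\bar T_w$ first carries the two labels $j$ to the ends and afterwards acts in the interior. Only the term in which every exchange of the first stage takes place has equal labels at the ends. For $f_j=\delta_b$ its coefficient is $\prod_{\rm left}c(1/bz)\prod_{\rm right}c(z/b)$. This equals $F(b)$, since the roots on the left come in inverse pairs. On the other hand, (23), (24) and (21) give $D_1\pi\bar T_wf=\omega(b)\Omega_{\hat\jmath}\bar T_{w'}f'$. This proves (26).

We now join the two colours, keeping the first even when it is empty. By (23), $\pi\Phi=\Phi\pi$, and by construction $\Phi^{\cdots21\cdots}=\Phi^{\cdots12\cdots}T_i$. For two neighbours of colour $k$, the relations (22) hold for $\Phi$ with a defect $D_i^{(k)}:E\to\mathcal V^{\otimes(L-2)}$. The role of the Bethe equations (8) is to ensure that

$$\Theta_i\equiv D_i^{(1)}+\alpha\,D_i^{(2)}X_iT_i=0 .\tag{27}$$

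Moving a defect of colour $k$ to the right past a site of colour $l$ multiplies it on the right by $M_{kl}$, where

$$M_{11}=M_{22}=T_{i+1}T_i^{-1},\qquad M_{12}=T_{i+1}T_i,\qquad M_{21}=T_{i+1}^{-1}T_i^{-1}.$$

The braid relations give $M_{2l}X_{i+1}T_{i+1}=X_iT_iM_{1l}$, so $\Theta_{i+1}=\Theta_iM_{1l}$. We may thus take $i=1$. Since $T_3,T_4,\dots$ commute with $X_1T_1$, we may also assume that the other sites are $p$ of colour 1 followed by those of colour 2.

Let $\rho=T_1^{-1}\cdots T_{p+1}^{-1}Y_{p+2}$ be the rotation of the first $p+2$ sites. From (23), $X_1=\pi\sigma Y_1^{-1}$ and $\sigma T_{i+1}=T_i\sigma$ we find

$$\Theta_1\rho=\sum_SC_S\,(D_1\pi)^{(1)}_S\otimes\Omega^{(2)}_{S^c}+\alpha\sum_SC_S\big[\Omega^{(1)}_S\otimes(D_1\pi)^{(2)}_{S^c}\big]\,\sigma Y_1^{-1}Y_{p+2}.$$

By (26), both sums evaluate $f$ at $Y_1=b$, $Y_{p+2}=b^{-1}$. They cancel term by term if, for $j\notin S$ and $b=z_j^{\pm1}$,

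$$\frac{C_{S\cup j}}{C_S}=-\frac{\alpha\,\varphi(b)\,\omega_2(b)}{b^2\,\omega_1(b^{-1})F(b)}\prod_z c(zb)\,c(z/b),\tag{28}$$

where $z$ runs over the roots of $\Omega_S^{(1)}$. For $b=z_j$ this is (17). By (14), the two choices of $b$ agree exactly when (8) holds. This proves (27).

Let $\psi\in E$ satisfy $X_i\psi=x_i\psi$ with generic $x_i$, and write $\Psi(\psi)=G\Phi\psi$. Put $u=x_i/x_{i+1}$. Then $S_i\psi=(T_i+\kappa/(u-1))\psi$ is an eigenvector with $x_i$ and $x_{i+1}$ exchanged, and

$$\check R_i(u)\,\Psi(\psi)=\Psi(S_i\psi),\qquad \pi\,\Psi(\psi)=\Psi(\pi\psi).\tag{29}$$

The second relation is clear. For unequal colours, $G$ turns the weight $\kappa\sqrt u/(u-1)$ into $\kappa/(u-1)$ on the order $12$ and into $\kappa u/(u-1)$ on $21$. The first relation is then $\Phi^{21}=\Phi^{12}T$. For equal colours, take $i=1$, remove $G$ and multiply the difference of the two sides by $\xi x_2-x_1$. By (22), the coefficients of $\cup^{(2)}$ and $\cup^{(1)}$ are the following operators applied to $\psi$:

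$$\begin{aligned}D^{(2)}(\xi X_2-X_1)+\kappa\xi\,{\cap^{(2)}}\Phi X_2+\kappa\sqrt\xi\,{\cap^{(1)}}\Phi&=-\alpha^{-1}\Theta\,(T^{-1}+\nu_1),\\ D^{(1)}(\xi X_2-X_1)+\kappa\xi\,{\cap^{(1)}}\Phi X_2+\kappa\sqrt\xi\,{\cap^{(2)}}\Phi X_1X_2&=-\Theta X_1(1+\nu_2T).\end{aligned}\tag{30}$$

These are the only unwanted terms, and they vanish by (27).

Next we identify the spectrum of the $X_i$. Symmetric polynomials in them commute with $T_i$ and $\pi$, and hence with the $Y_i$. They are scalars, because $1$ is, up to scale, the only vector with all $T_i=q$. The operators $X_1$ and $Y_1$ preserve the subspace $E'$ of functions of $Y_1$, which is defined by $T_2=\dots=T_{L-1}=q$. Put $f_\lambda^{(i)}=Y_i\prod_{l\ne i}(\lambda-Y_l)$. From $T_i[Y_i(\lambda-Y_{i+1})]=Y_{i+1}(q^{-1}\lambda-qY_i)$ we get

$$T_{L-1}\cdots T_1f^{(1)}_\lambda=q^{L-1}f^{(L)}_{\lambda/q^2}.$$

Identify a linear form $\ell$ on $E'$ with the polynomial $\ell(f^{(1)}_\lambda)$. Since $X_1=T_1^{-1}\cdots T_{L-1}^{-1}\sigma$, the transposes of $Y_1$ and $X_1$ become the operators (7). It follows that $\prod_i(x-X_i)=\det(x-\mathsf X)$ when $\mathsf X$ has simple spectrum, as it does for $\varphi=1$. By continuity this holds for all $\varphi$.

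We use Kato's criterion [13]: the $L!$-dimensional module of the $T_i$ and $X_i$ induced from the character $X_i\mapsto x_i$ is irreducible if no $x_i/x_j$ equals $q^2$. Under this condition and (9), $E$ is therefore irreducible and equals $\mathbb C[X]\cdot1$. For distinct $x_i$ it is a sum of $L!$ joint eigenlines, one for each ordering, and $1$ has a non-zero component on each. The product in (18) selects the line with $X_i=x_i$.

To obtain the eigenvalue, note that $t(x)$ is rational in $x$, because $\sqrt x\to-\sqrt x$ is a conjugation in the auxiliary space. It is bounded at infinity, and $t(0)=\mathrm{tr}\,\tilde\gamma$ by triangularity. The residues of (2) are proportional to $1$ and to ${\cup}{\cap}$, summed over the colours. Using the crossing relation ${\cap_2}\check R_1(\xi/u)={\cap_1}\check R_2(u)$, we get

$$t(x)=\mathrm{tr}\,\tilde\gamma+\kappa x\sum_{i=1}^L\Big(\frac{H_i}{x-x_i}-\frac{\bar H_i}{x-\xi x_i}\Big),\tag{31}$$

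where

$$H_1=\pi\check R_{L-1}(x_1/x_L)\cdots\check R_1(x_1/x_2),\qquad \bar H_1=\check R_1(x_2/x_1)\cdots\check R_{L-1}(x_L/x_1)\pi^{-1},$$

and the other residues follow by rotation.

By (29), $H_1$ and $\bar H_1$ act on $\Psi(\psi)$ through $\pi S_{L-1}\cdots S_1$ and $S_1\cdots S_{L-1}\pi^{-1}$. These operators preserve every eigenline. They are also the parts of $Y_1$ and $Y_1^{-1}$ that leave the eigenvalue of $X_1$ unchanged. Apply them to the projection of $1$ on $X_1=x_1$, which lies in $E'$. Their eigenvalues on $\psi$ are seen to be the diagonal entries of $\mathsf Z^{\pm1}$ in the eigenbasis of $\mathsf X$. This proves (10) for generic $x_i$.

To remove the restriction, consider the admissible solutions of (8) alone. They form an irreducible variety, also when the $\gamma_a$ with $a\ne0$ vary, because (8) merely fixes $\varphi(z_j^{-1})$ in terms of $\varphi(z_j)$. We show that for generic twist they produce generic spectra of $\mathsf X$. Statement (i) then follows by continuity.

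The tool is a consequence of (7). If $Q=Q'Q''$ and $Q''$ divides $\varphi$, then $\mathsf X$ maps into the multiples of $Q''$. There it acts as the operator (7) for $Q'$, with $\varphi$ replaced by $\varphi\prod_{Q''(z)=0}c(\lambda/z)$.

For $n=0$, take $Q''=\lambda-\zeta$ with $Q(\zeta/q^2)\ne0$. By induction on $L$, the closure of the set of spectra contains the hypersurface $\det\mathsf X=0$. It is irreducible and not contained in that hypersurface, so it is the whole space.

For $n>0$, scale $\varphi(z_n^{\pm1})$ to zero. Then $L-2$ eigenvalues tend to those of a general solution with $n-1$ pairs. The same reduction applies to $\mathsf X^{-1}$, which is conjugate to (7) with $q,\varphi$ inverted. It shows that the two small eigenvalues are asymptotically those of the two-site problem with $\varphi/F$ in place of $\varphi$. Its trace and determinant, together with (8), give for their ratio $u$

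$$u+u^{-1}=A_1(z)A_2(z)+A_1(z^{-1})A_2(z^{-1})-\frac{2\kappa^2}{(z-z^{-1})^2},\qquad z=z_n.\tag{32}$$

The right side has poles at $z=\tilde\gamma_a/q$, $a\neq0$, so it is not constant. The ratio and the scale of the small eigenvalues are thus free, and (i) is proved.

For (ii), let $\psi=\prod_{i<j}(X_i-x_j)\cdot1$. It is a joint eigenvector by continuity. It is non-zero because $E=\mathbb C[X]\cdot1$ has dimension $L!$ and the leading monomial $X_1^{L-1}X_2^{L-2}\cdots X_{L-1}$ survives modulo symmetric polynomials. Let $N$ be the largest subspace of $\ker\Phi$ stable under the $X_i$. The operator $\xi X_{i+1}-X_i$ is invertible, so (30) gives $D_i^{(k)}N=0$, and hence $\Phi T_iN=0$. As $N+T_iN$ is stable under the $X_l$, it equals $N$. Since $E$ is irreducible and $\Phi\neq0$ by (15), we have $N=0$. Hence $\Phi\psi\neq0$.

It remains to prove (iii). Fix a generic twist. The joint eigenvalues of the $H_i$ in a sector form a finite cover of the space of inhomogeneities. Call an irreducible component *good* if it comes from (8) and (9), and *bad* otherwise. We have just shown that good components exist, and both classes are invariant under permutations of the $x_i$.

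Put $u_i=x_{i+1}/x_i$. When all $u_i=0$, the $H_i$ are triangular, with the diagonal entries of (4) for $q\to q^{-1}$. Outside the special case these entries determine the word. The spectrum is then simple, and each word is the limit of exactly one sheet, good or bad.

If only $u_i$ is non-zero, the $H_l$ are block triangular. On each diagonal block, $H_i$ and $H_{i+1}$ are those of a two-site row with a shifted twist, and the others are scalars. Consider a family of two-site eigenvalues that is irreducible up to exchange of the sites. It lies in the closure of the good components or in that of the bad ones, so its limit words are all of one kind.

Two such families suffice. For distinct letters that $\cap$ does not contract, $H_1$ has the characteristic polynomial

$$h^2-(\gamma_a+\gamma_b)h+\gamma_a\gamma_b\,c(u)c(u^{-1}).\tag{33}$$

It is irreducible since $\gamma_a/\gamma_b\ne q^{\pm2}$, and it joins $e_a\otimes e_b$ to $e_b\otimes e_a$. The second family is (32), on which $H_1+H_2=z+z^{-1}$. Its poles give all the words $e_a\otimes e_{-a}$. These include $a=0$, because by (6) there is a pole at $z=\gamma_0$ outside the special case. The two moves connect all words of a sector, so every sheet is good.

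In the special case the limit determines only the sequence of weights. A sequence with $N\geq1$ zeros corresponds to $2^{N-1}$ words of the sector. We claim that their sheets are distinct and all of one kind. Transposing two different weights along (33) preserves the numbers of good and bad sheets, so we may take the zeros adjacent.

We first need the solutions with $z_n=\gamma_0$, in a sector with no $e_0$ in the reference states. As $z_n\to\gamma_0$ we have $A_k(z_n)/c(z_n^2)\to-1$. The $n$th equation (8) then becomes an identity, and $\omega(z_n^{-1})\to1$. The $y_i$ are diagonalizable for generic twist, so the poles of the two resolvents in (15) cancel. Thus $\Phi$ has a limit, which is non-zero by (21) and satisfies (22) and (27). The remaining equations are exactly those of the *partner sector*, with the same weight and an $e_0$ in both reference states. Each generic solution for the partner therefore gives an eigenvector here with the same eigenvalue.

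In particular, by (33), two adjacent zeros have $H_i=\gamma_0(1\pm\kappa\sqrt{u_i}+\cdots)$ in either two-site sector. The limit operators are diagonalizable, since they preserve the colour of each site. To first order, $H_1\cdots H_i$ depends on $\sqrt{u_i}$ alone, because $\check R(u)\check R(u^{-1})=c(u)c(u^{-1})$. Continuation around $u_i=0$ therefore reverses one sign at a time. It turns any sheet into $2^{N-1}$ distinct ones, which proves the claim.

The two-site moves now connect the sequences with a fixed number of zeros. To change this number, use three sites with roots $\gamma_0,z,z^{-1}$. By the limit leading to (32), this irreducible family reaches $(0,a,-a)$. Now let $z\to\gamma_0$ with generic finite values of $\varphi$ at the roots. The diagonal entries of $\mathsf X$ are $\varphi(b)\prod_{b'\ne b}c(b/b')$, so $\mathrm{tr}\,\mathsf X$, and likewise $\mathrm{tr}\,\mathsf X^{-1}$, grows as $(z-\gamma_0)^{-2}$. Meanwhile $\det\mathsf X$ has a finite non-zero limit. Hence $u_1,u_2\to0$ and $\sum_iH_i=\mathrm{tr}\,\mathsf Z\to3\gamma_0$, so the family also reaches $(0,0,0)$.

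This settles every sector with an $e_0$ in a reference state. In the other sectors, the partner solutions account for all sequences containing a zero. The sequences without zeros are connected by the two-site moves, and one of them is reached by sending the $z_j$ successively to poles of (32). The proof of (iii) is complete.

To summarize, equations (8)–(10) and (18) solve the six families of vertex models without nesting. The families differ only through the two factors $A_1$ and $A_2$, and $D^{(2)}_{r+1}$ needs no separate auxiliary model.

The exchange relations (29) used only the braid-monoid algebra and the fact that (19) is a scalar. They therefore also give eigenvectors of the $H_i$ for the loop model on link patterns in a disc, where $\nu$ is a continuous parameter and there is no rank to descend. In that case $y_2{\cup}=\nu{\cup}$, and

$$A(b)=\frac{(\nu b-1)(b^2-\kappa b-1)}{(b-\nu)(b^2-1)} .$$

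We have proved completeness only for generic parameters. For the homogeneous periodic model, every admissible solution gives a non-zero eigenvector, but we have not determined which singular limits supply the remaining states.

## References

[1] R.J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982).

[2] V.V. Bazhanov, Phys. Lett. B 159 (1985) 321; M. Jimbo, Commun. Math. Phys. 102 (1986) 537.

[3] N.Yu. Reshetikhin, Lett. Math. Phys. 14 (1987) 235.

[4] V.O. Tarasov, Theor. Math. Phys. 76 (1988) 793; M.J. Martins and P.B. Ramos, Nucl. Phys. B 500 (1997) 579.

[5] M.J. Martins, *Unified algebraic Bethe ansatz for two-dimensional lattice models*, solv-int/9901002.

[6] B. Enriquez, S. Khoroshkin and S. Pakuliak, math/0610398; A. Gerrard and V. Regelskis, arXiv:1912.11497; A. Liashyk, S. Pakuliak and E. Ragoucy, arXiv:2601.00713 and arXiv:2607.00594.

[7] N. Gromov, F. Levkovich-Maslyuk and G. Sizov, JHEP 09 (2017) 111; J.M. Maillet and G. Niccoli, J. Math. Phys. 59 (2018) 091417; G. Arutyunov, H. Babujian and M. Gao, arXiv:2607.11617.

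[8] D. Gaiotto and P. Koroteev, arXiv:1304.0779; A. Gorsky, A. Zabrodin and A. Zotov, arXiv:1310.6958; M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov, arXiv:1510.07509.

[9] P. Koroteev, M. Shim and R. Singh, arXiv:2609.04739.

[10] I. Cherednik, *Double Affine Hecke Algebras* (Cambridge University Press, 2005). For the case of trivial shift, see A. Oblomkov, math/0303190.

[11] A. Beliakova and C. Blanchet, Math. Ann. 321 (2001) 347; Z. Daugherty, A. Ram and R. Virk, Selecta Math. 19 (2013) 611.

[12] U. Grimm, hep-th/9402076; U. Grimm and S.O. Warnaar, hep-th/9506119.

[13] S. Kato, J. Fac. Sci. Univ. Tokyo Sect. IA 28 (1981) 929.

**Table 1:** Colours and crossing parameter of the six families, $r\ge1$.

| Model | Colour 1 | Colour 2 | $\xi$ |
|---|---|---|---|
| $A^{(2)}_{2r}$ | $C_0$ | $B_r$ | $-q^{-2r-1}$ |
| $A^{(2)}_{2r-1}$ | $C_0$ | $D_r$ | $-q^{-2r}$ |
| $B^{(1)}_r$ | $D_0$ | $B_r$ | $q^{1-2r}$ |
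| $C^{(1)}_r$ | $C_0$ | $C_r$ | $q^{-2r-2}$ |
| $D^{(1)}_{r+1}$ | $D_0$ | $D_{r+1}$ | $q^{-2r}$ |
| $D^{(2)}_{r+1}$ | $B_0$ | $B_r$ | $q^{-2r}$ |
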